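\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Wel}{Wel}
\DeclareMathOperator{\Rev}{Rev}

\title{Envy-free Contracts with Two Interests:\\ A Short Proof via Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit envy-free contracts for unit-demand agents who are each interested in at most two tasks. Chen, Chen, and Yamashita recently proved that welfare can be maximized in polynomial time in this setting, using the Strong Perfect Graph Theorem and the ellipsoid method. We give a short elementary proof of their theorem. Under a cheapest supporting contract, every agent with positive utility is indifferent between its two tasks. It follows that the parts of the instance affected by any two assignments are nested or disjoint. A dynamic program over these parts finds an optimum with $O(n)$ bipartite matching computations, where $n$ is the number of agents.
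\end{abstract}

\section{Introduction}

A principal who cannot observe effort can motivate an agent by promising it a share of the reward if its task succeeds. When several tasks go to several agents, these promises invite comparison. In the model of \citet{castiglioni2025}, an outcome is \emph{envy-free} (EF) if nobody would rather have another agent's work on that agent's terms. Envy-freeness restricts the possible allocations: the share needed to motivate one agent may attract a second, who must then be given a task too, whose share may attract a third.

\citet{ccy2026} study welfare maximization in this model when each agent takes at most one task. They prove that it is NP-hard when agents may be interested in three tasks and, as their main result, that it is solvable in polynomial time for two. Their algorithm computes, for every agent--task pair, the assignments that the pair forces, and records the clashes between these sets in a conflict graph. A case analysis of four types of conflict shows that this graph has no odd hole or odd antihole. It is therefore perfect \citep{chudnovsky2006}, and the ellipsoid method finds a maximum-weight independent set in it \citep{gls1981}. This is the only earlier proof that we know of. In this paper we show that ordinary bipartite matching is enough.

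\subsection{Our Result and Proof Strategy}

We reprove the two-interest theorem in full, with arbitrary costs, success probabilities, and rewards, and with no assumption about ties.

\medskip
\noindent\textbf{Theorem 1. (Theorem~\ref{thm:main})} \emph{For unit-demand agents with at most two interests each, one can find in polynomial time an envy-free allocation of maximum welfare, together with a contract that supports it.}

\paragraph{Equations in place of forced assignments.}
If an agent has positive utility and strictly prefers its own task to all others, the share on that task can be lowered. So it suffices to consider \emph{balanced} contracts, under which every agent who can earn positive utility is indifferent between two tasks. Balance is a property of the contract alone and does not refer to who gets which task. To each agent--task pair we attach the least balanced contract under which the agent accepts the task. The pair's \emph{cluster} consists of that task, the agents who can then earn positive utility, and their tasks.

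\paragraph{Nested clusters.}
An inequality between two balanced contracts passes from task to task through the indifference equations, in either direction. Hence any two clusters that meet are nested (Lemma~\ref{lem:nested}). This one-paragraph argument replaces the analysis of conflicts, holes, and antiholes. Moreover, once the agents of a cluster are matched, the cluster has room for at most one more agent. Choosing these extra agents for a family of disjoint clusters is a bipartite matching problem, which we solve from the smallest clusters upward.

\subsection{Related Work}

\paragraph{Fair contract design.}
Envy-free contracts were introduced by \citet{castiglioni2025}, and \citet{castiglioni2026} add subsidies to the model. The closest work is \citet{ccy2026}, to whom the theorem is due. We borrow two of their ideas: growing the consequences of a single pair by repeatedly computing least contracts, and combining contracts by coordinatewise maxima. They also prove nesting for compatible forced sets that overlap, and for some types of conflict. Our contribution is to work with balanced contracts, for which nesting holds without case distinctions, and to derive a dynamic program from it. We use none of their lemmas.

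\paragraph{Envy-free pricing and matching markets.}
The perfect-graph approach to two interests comes from \citet{chendeng2014}, who maximize revenue in envy-free pricing by following chains that start at a buyer with zero utility. That extreme prices are held in place by indifferences is well known in matching markets, whose equilibrium prices form a lattice \citep{demange1985}. In particular, Lemma~\ref{lem:balanced} is the analogue of a property of highest equilibrium prices found in \citet{alaei2010}. Shrinking nested sets while correcting edge weights is also a classical device, as in \citet{edmonds1967}.

\section{Model}\label{sec:model}

There is a set $\cA$ of $n$ agents and a set $\cT$ of tasks. Task $j$ pays the principal $r_j\ge0$ on success. By working on $j$, agent $i$ incurs cost $c_{i,j}\ge0$ and succeeds with probability $p_{i,j}\in[0,1]$. All data are rational. A \emph{contract} is a vector of shares $\alpha\in[0,1]^{\cT}$, and contracts are compared coordinatewise. The utility and the welfare of the pair $(i,j)$ are
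\[
U_{i,j}(\alpha)=\alpha_jp_{i,j}r_j-c_{i,j},\qquad W_{i,j}=p_{i,j}r_j-c_{i,j}.
\]

\paragraph{The principal's problem.}
Agents are unit-demand and tasks may stay unassigned, so an allocation is a matching $M$ between agents and tasks. Put $u_i=U_{i,j}(\alpha)$ if $(i,j)\in M$, and $u_i=0$ if $i$ is unmatched. The principal chooses $M$ and $\alpha$ to maximize $\Wel(M)=\sum_{(i,j)\in M}W_{i,j}$ under the effort and EF constraints
\begin{equation}\label{eq:ef}
u_i\ge0\quad\text{and}\quad u_i\ge U_{i,t}(\alpha)\qquad\text{for every agent $i$ and every assigned task $t$.}
\end{equation}

\paragraph{Interests.}
Agent $i$ is \emph{interested} in task $j$ if $W_{i,j}>0$; we then call $j$ one of the \emph{tasks of $i$}. These pairs form the edge set $\cE$ of a bipartite graph $\cG$ on $\cA\cup\cT$. We write an edge as $e=(a_e,t_e)$. Its utility $U_e(\alpha)$ is a strictly increasing affine function of $\alpha_{t_e}$. A pair outside $\cE$ never has positive utility, and neither does a pair whose task has share zero.

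In a solution of \eqref{eq:ef}, an assigned pair outside $\cE$ satisfies $0\le U_{i,j}(\alpha)\le W_{i,j}\le0$, so deleting it changes neither the welfare nor any $u_i$. We may then give every unassigned task share zero, after which \eqref{eq:ef} holds for all tasks $t$. Thus nothing is lost by the following convention. Allocations are matchings of $\cG$; a contract \emph{supports} $M$ if \eqref{eq:ef} holds for all $t\in\cT$; and $M$ is \emph{feasible} if some contract supports it.

\section{A Polynomial-Time Algorithm for Two Interests}\label{sec:algorithm}

\begin{theorem}[\citealp{ccy2026}]\label{thm:main}
Suppose that every agent is unit-demand and has at most two interests. Then a feasible matching of maximum welfare, and a contract supporting it, can be found in polynomial time.
\end{theorem}

The only algorithmic result we cite is the solution of the assignment problem \citep[Chapter~17]{schrijver2003}. In a bipartite graph with rational edge weights, one can find in polynomial time a maximum-weight matching, and also a maximum-weight matching among those that cover a given side, or determine that none covers it.

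\paragraph{Balanced contracts.}
We begin by narrowing down the contracts that need to be considered.

\begin{definition}
Under a contract $\alpha$, agent $i$ is \emph{active} if $U_{i,j}(\alpha)>0$ for some $j$. It is \emph{indifferent} if it has two tasks $j\ne t$ and $U_{i,j}(\alpha)=U_{i,t}(\alpha)$. The contract is \emph{balanced} if every active agent is indifferent.
\end{definition}

\begin{lemma}\label{lem:balanced}
Every feasible matching is supported by a balanced contract.
\end{lemma}

\begin{proof}
The supporting contracts form a nonempty compact set. Choose $\alpha$ in it with $\sum_j\alpha_j$ minimum. By \eqref{eq:ef}, an active agent $i$ is matched to a task $j$ with $U_{i,j}(\alpha)>0$, and hence $\alpha_j>0$. If $i$ is not indifferent, then $U_{i,j}(\alpha)>U_{i,t}(\alpha)$ for all $t\ne j$. Lowering $\alpha_j$ slightly then preserves the constraints of $i$ and only relaxes those of the other agents, contradicting minimality.
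\end{proof}

\paragraph{The cluster induced by an edge.}
For $e\in\cE$, let $\cX_e$ be the set of balanced contracts with $U_e(\alpha)\ge0$. Call $e$ \emph{admissible} if $\cX_e\ne\emptyset$. A set of vertices is \emph{connected} if it induces a connected subgraph of $\cG$.

\begin{lemma}\label{lem:cluster}
If $e$ is admissible, then $\cX_e$ has a least element $\alpha^e$. Let the \emph{cluster} $V_e$ consist of $t_e$, the agents active under $\alpha^e$, and both tasks of each such agent. Then $V_e$ is connected and $\alpha^e$ is zero outside $V_e$. In polynomial time one can decide whether $e$ is admissible and, if it is, compute $\alpha^e$.
\end{lemma}

\begin{proof}
Starting from $V=\{t_e\}$, we repeatedly add an agent and its two tasks to $V$. We maintain the invariant that $V$ is connected and that its agents are active under every contract in $\cX_e$. Every contract in $\cX_e$ then solves the system
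\begin{equation}\label{eq:system}
\alpha\in[0,1]^{\cT},\qquad U_e(\alpha)\ge0,\qquad\text{every agent of $V$ is indifferent under $\alpha$.}
\end{equation}
Along a spanning tree of $V$, the indifference equations express the share of each task of $V$ as an increasing affine function of $\alpha_{t_e}$. The remaining constraints on these shares confine $\alpha_{t_e}$ to a closed interval. If the interval is empty, so is $\cX_e$. Otherwise its left endpoint, with share zero outside $V$, gives the least solution $\beta$ of \eqref{eq:system}.

If all agents active under $\beta$ lie in $V$, then $\beta$ is balanced. So $\beta$ is the least element of $\cX_e$, and $V=V_e$ by the invariant. Otherwise, let $i\notin V$ be active under $\beta$. It is interested in a task of $V$, since $\beta$ is zero elsewhere. It is active under every $\alpha\in\cX_e$, since $\alpha\ge\beta$. If $i$ has only one task, this shows that $\cX_e=\emptyset$. If it has two, we add $i$ and its tasks to $V$, which preserves the invariant.

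There are at most $n+1$ rounds. Each affine function above is a composition of at most $n$ affine maps read off from the input, so all numbers have polynomial length.
\end{proof}

\begin{example}\label{ex:small}
Take two tasks $s,t$ of reward $1$, three agents, and four edges, with
\[
U_{1,s}=\alpha_s,\qquad U_{1,t}=\tfrac12\alpha_t,\qquad U_{2,s}=\tfrac12\alpha_s-\tfrac18,\qquad U_{3,t}=\alpha_t-\tfrac34.
\]
A contract is balanced exactly when $\alpha_t=2\alpha_s\le\frac12$, so $(3,t)$ is not admissible. The edges $(1,s)$ and $(1,t)$ have clusters $\{s\}$ and $\{t\}$. The edge $e=(2,s)$ has $\alpha^e=(\frac14,\frac12)$ and $V_e=\{s,1,t\}$. Note that $a_e$ need not belong to $V_e$.
\end{example}

The clusters determine which matchings are feasible.

\begin{lemma}\label{lem:criterion}
A matching $M$ is feasible if and only if, for every $e\in M$, the edge $e$ is admissible and $M$ covers the agents of $V_e$. In that case $M$ is supported by the coordinatewise maximum $\alpha^M=\max_{e\in M}\alpha^e$, where $\alpha^{\emptyset}=0$.
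\end{lemma}

\begin{proof}
Let $M$ be feasible, and let $\alpha$ be a balanced contract supporting it. For $e\in M$ we have $\alpha\in\cX_e$, so $\alpha\ge\alpha^e$. The agents of $V_e$ are thus active under $\alpha$, and hence matched.

Conversely, assume the condition and put $\alpha=\alpha^M$. The effort constraints hold because $U_e(\alpha)\ge U_e(\alpha^e)\ge0$ for $e\in M$. It remains to check the EF constraints with $U_{i,t}(\alpha)>0$. Choose $e\in M$ with $\alpha_t=\alpha^e_t$. Then $i\in V_e$, so $i$ is indifferent under $\alpha^e$ and is matched to some task $j$. Therefore
\[
U_{i,j}(\alpha)\ge U_{i,j}(\alpha^e)=U_{i,t}(\alpha^e)=U_{i,t}(\alpha).\qedhere
\]
\end{proof}

\paragraph{When clusters meet.}
The next lemma is the key step. It applies to any two admissible edges, whether or not they can be used together.

\begin{lemma}\label{lem:nested}
Any two clusters are disjoint or nested. Moreover, if $V_e\subsetneq V_f$, then $a_e\in V_f$.
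\end{lemma}

\begin{proof}
Suppose that $V_e$ and $V_f$ meet. A cluster contains the tasks of its agents, so they share a task $t$. Name the two edges so that $\alpha^f_t\ge\alpha^e_t$. Let $i\in V_e$ be an agent with tasks $t$ and $t'$. Then $U_{i,t}(\alpha^f)\ge U_{i,t}(\alpha^e)>0$, so $i$ and $t'$ lie in $V_f$. Since $i$ is indifferent under both contracts,
\[
U_{i,t'}(\alpha^f)=U_{i,t}(\alpha^f)\ge U_{i,t}(\alpha^e)=U_{i,t'}(\alpha^e).
\]
Thus the inequality between the shares passes from $t$ to $t'$, and it stays strict if it was strict. As $V_e$ is connected, repeating this step gives $V_e\subseteq V_f$.

If $\alpha^f_t=\alpha^e_t$, then $V_e=V_f$ by symmetry. So if the clusters differ, the inequality is strict at $t$, and hence at $t_e$. Then $U_e(\alpha^f)>U_e(\alpha^e)\ge0$, which means that $a_e\in V_f$.
\end{proof}

\paragraph{A dynamic program over the clusters.}
A \emph{completion} of an admissible edge $e$ is a matching that contains $e$ and whose matched agents are exactly $a_e$ and the agents of $V_e$. If $e$ has a completion, let $B_e$ be one of maximum welfare. Finding $B_e$ is an assignment problem: delete the two ends of $e$ and match all remaining agents of $V_e$.

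Every edge $h$ of a completion is either $e$ or an edge at an agent of $V_e$. In both cases $t_h\in V_e$ and $U_h(\alpha^e)\ge0$. Hence $h$ is admissible, and
\begin{equation}\label{eq:completion}
\alpha^h\le\alpha^e,\qquad V_h\subseteq V_e.
\end{equation}
In particular, completions are feasible by Lemma~\ref{lem:criterion}.

Let $S$ be either a cluster or a formal root $\top$, which we regard as strictly containing every cluster. A matching is \emph{below $S$} if it is feasible and $V_e\subsetneq S$ for each of its edges $e$. We will compute a matching $O_S$ of maximum welfare below $S$; then $O_\top$ solves the problem. The \emph{children} of $S$ are the maximal clusters strictly contained in $S$. They are pairwise disjoint by Lemma~\ref{lem:nested}.

Suppose that $O_C$ is known for every child $C$ of $S$. Form a bipartite multigraph $\cH_S$ with the agents on one side and the children of $S$ on the other. Each admissible edge $e$ for which $V_e$ is a child and $B_e$ exists becomes an edge of $\cH_S$ that joins $a_e$ to $V_e$ and has weight
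\[
w_e=\Wel(B_e)-\Wel(O_{V_e}).
\]
Given a matching $N$ of $\cH_S$, choose one \emph{piece} for each child $C$: take $B_e$ if $e\in N$ covers $C$, and take $O_C$ if $N$ does not cover $C$. Let $M(N)$ be the union of the pieces. The piece for $C$ uses only tasks of $C$, so
\begin{equation}\label{eq:value}
\Wel(M(N))=\sum_{C}\Wel(O_C)+\sum_{e\in N}w_e.
\end{equation}

\begin{proposition}\label{prop:recurrence}
If $N$ is a maximum-weight matching of $\cH_S$, then $M(N)$ is a matching of maximum welfare below $S$.
\end{proposition}

\begin{proof}
By \eqref{eq:value}, it suffices to prove the following two claims.

\smallskip
\emph{For every matching $N$ of $\cH_S$, the set $M(N)$ is a matching below $S$.}
A piece $O_C$ uses only agents of $C$, by the second part of Lemma~\ref{lem:nested}. A piece $B_e$ uses only $a_e$ and agents of $C=V_e$. The agent $a_e$ lies in no other child, since that child would also contain $t_e$. The agents $a_e$ for $e\in N$ are distinct. So no two pieces share an agent or a task, and $M(N)$ is a matching. Each piece is feasible, so $M(N)$ is feasible by Lemma~\ref{lem:criterion}. It is below $S$ by \eqref{eq:completion} and the definition of $O_C$.

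\smallskip
\emph{For every matching $M$ below $S$, some matching $N$ of $\cH_S$ has $\Wel(M(N))\ge\Wel(M)$.}
Partition $M$ into the sets $M_C=\{e\in M:V_e\subseteq C\}$, one for each child $C$. Since $t_e\in V_e$, the set $M_C$ consists of the edges of $M$ whose task is in $C$. It therefore includes every edge of $M$ whose agent is in $C$, and so it is feasible by Lemma~\ref{lem:criterion}. If no $e\in M_C$ has $V_e=C$, then $M_C$ is below $C$ and $\Wel(M_C)\le\Wel(O_C)$.

Otherwise $M_C$ covers all agents of $C$, say $q$ of them. Since $C$ is connected and each of its agents joins two tasks, $C$ has at most $q+1$ tasks. So at most one edge of $M_C$ has its agent outside $C$. If there is such an edge $e$, select it; it has $V_e=C$ by the second part of Lemma~\ref{lem:nested}. If there is none, select any $e\in M_C$ with $V_e=C$. Either way $M_C$ is a completion of $e$, so $B_e$ exists and $\Wel(M_C)\le\Wel(B_e)$.

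The selected edges have distinct agents and distinct clusters, so they form a matching $N$ of $\cH_S$. Summing over the children gives $\Wel(M)\le\Wel(M(N))$.
\end{proof}

\paragraph{Putting the steps together.}
It remains to count the work.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each of the at most $2n$ edges $e$, compute $\alpha^e$ and $V_e$ by Lemma~\ref{lem:cluster}, and then $B_e$, whenever these exist. Process the clusters in order of increasing size, and $\top$ last, obtaining each $O_S$ from Proposition~\ref{prop:recurrence}. (If $S$ has no children, this gives $O_S=\emptyset$.) Every feasible matching is below $\top$, so $M=O_\top$ has maximum welfare, and $\alpha^M$ supports it by Lemma~\ref{lem:criterion}. Besides the calls to Lemma~\ref{lem:cluster}, the algorithm solves at most $4n+1$ bipartite matching problems. Each has $O(n)$ edges, whose weights are signed sums of $O(n)$ of the numbers $W_{i,j}$. The running time is therefore polynomial.
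\end{proof}

\section{Connection to Revenue and Envy-Free Pricing}

The proof of Theorem~\ref{thm:main} is now complete. We close by noting that the same algorithm handles the principal's revenue, $\sum_{(i,j)\in M}(1-\alpha_j)p_{i,j}r_j$.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, revenue can also be maximized subject to \eqref{eq:ef} in polynomial time.
\end{corollary}

\begin{proof}
An assigned pair outside $\cE$ earns $W_{i,j}-U_{i,j}(\alpha)=0$, so the convention of Section~\ref{sec:model} is again harmless. Let $\alpha$ support $M$. The proof of Lemma~\ref{lem:balanced}, applied to the supporting contracts that are at most $\alpha$, yields a balanced one, and so $\alpha\ge\alpha^M$. The best revenue obtainable from $M$ is thus $\Rev(M)=\sum_{(i,j)\in M}(1-\alpha^M_j)p_{i,j}r_j$.

Replace $\Wel$ by $\Rev$ in the dynamic program. By \eqref{eq:completion}, every completion $B$ of $e$ has $\alpha^B=\alpha^e$, so finding $B_e$ is still an assignment problem. Equation~\eqref{eq:value} and Proposition~\ref{prop:recurrence} need only that the objective adds up over feasible matchings whose clusters lie in different children. This holds for $\Rev$ because each $\alpha^e$ is zero outside $V_e$.
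\end{proof}

Given valuations $v_{i,j}\ge0$, choose $r>\max_{i,j}v_{i,j}$ and set $p_{i,j}=1$, $r_j=r$, and $c_{i,j}=r-v_{i,j}$. Then $U_{i,j}(\alpha)=v_{i,j}-(1-\alpha_j)r$ is the utility of a buyer facing the price $(1-\alpha_j)r$. The corollary therefore also recovers, without perfect graphs, the polynomial-time result of \citet{chendeng2014} for buyers who value at most two items.

\section*{Disclosure of AI Use}
The proofs and text of this paper were produced by an AI system. They have not been refereed or formally verified.

\end{document}
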